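\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\diag}{diag}

\title[Quadratic inequalities for the smallest eigenvalues]{Quadratic inequalities for the smallest eigenvalues of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k \ge 1$ be an integer, and let $g$ be the positive root of $g^3+3g^2+g = k$.
We prove that in a graph with $m$ edges, the squares of any $k$ negative eigenvalues add up to at most $\left(\frac{g+2}{g+3}\right)^2 \cdot 2m$.
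Equality holds for $K_2$, the pentagon, the Clebsch graph and the Higman--Sims graph ($k = 1, 2, 5, 22$).
For large $k$ the bound is correct in its second order term too: the best constant for the square of the $k$-th smallest eigenvalue is $\frac{1}{k}(1 - (2+o(1)) k^{-1/3})$.
Passing to the complement gives a quadratic inequality for $\lambda_2, \dotsc, \lambda_{k+1}$ in terms of the edge density.
We also bound the largest angle between a positive semidefinite and a nonnegative $n \times n$ matrix, sharply for $n = 5, 16, 100$, and for infinitely many $k$ we find the exact maximum of $\frac{\lambda_{k+1}+1}{n}$ at a certain edge density.
The main bound is deduced from an inequality for Gram matrices, which we prove by playing two cubic positivity conditions against each other.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices, $m$ edges and adjacency eigenvalues $\lambda_1 \ge \dotsc \ge \lambda_n$, and put $s_i = \frac{\lambda_i+1}{n}$.
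The problem of finding the best bounds for the individual eigenvalues goes back to Hong \cite{Hong} and was developed by Nikiforov \cite{Nikiforov}.
For bounds in terms of $n$ there has been much recent progress.
Tang \cite{Tang} proved $s_3 \le \frac13$, and Sivashankar, Tang and Wakhare \cite{STW} gave a bound on $s_k$ for every $k$, which is sharp for $k \in \{2,3,4,8,24\}$.
Paulin \cite{Paulin} found the closures of the sets of pairs $(s_1,s_2)$ and $(s_2,s_3)$.
The extremal graphs for his inequality $s_1^2 + s_1 s_2 + 2 s_2^2 \le s_1+s_2$ are the complements of balanced complete bipartite graphs with added isolated vertices.
These bipartite graphs are also extremal for the classical bound $\lambda_n \ge -\sqrt{m}$ (see \cite{Constantine}).

We study the $k$-th eigenvalue when the number of edges is given.
Since $\sum_i \lambda_i^2 = 2m$, the squares of any $k$ eigenvalues add up to at most $2m$.
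For positive eigenvalues, $k$ large disjoint cliques show that the constant cannot be improved.
So the question concerns the negative eigenvalues, or by complementation, the largest eigenvalues of a dense graph.
We prove an explicit bound for every $k$ (Theorem \ref{thmA}).
It is attained for $k = 1, 2, 5, 22$, and its second order term is correct as $k \to \infty$ (Corollary \ref{corA}).
As far as we know, the best constant was not known for any $k \ge 2$.
We then bound the sum of the squares of all negative eigenvalues (Theorem \ref{thmB}), and we give a bound in terms of both $n$ and $m$ which is attained for infinitely many $k$ (Theorem \ref{thmC}).
We do not obtain any new value of $\sup_G s_k$.

The closest earlier work is about the sum of the squares of all negative eigenvalues.
Goldberg and Shaked-Monderer \cite{GS} studied it in the equivalent form of the largest angle $\gamma_n$ between a positive semidefinite and an entrywise nonnegative symmetric $n \times n$ matrix.
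They proved $\gamma_n = \frac{3\pi}{4}$ for $2 \le n \le 4$, showed that the pentagon gives a larger angle, and used generalized quadrangles to prove $\gamma_n \to \pi$.
For numerical lower bounds on $\gamma_n$ see \cite{BGS}.
Elphick and Linz \cite{EL} asked how large $\mathcal{E}^-/\mathcal{E}^+$ can be, where $\mathcal{E}^+$ and $\mathcal{E}^-$ are the sums of the squares of the positive and of the negative eigenvalues of $G$.
They reached order $n^{1/4}$ with the same quadrangles, and Zhang \cite{Zhang} proved the upper bound $2n^{1/4}$.
Corollary \ref{corB} gives the exact value of $\gamma_n$ for $n = 5, 16, 100$, and replaces Zhang's constant $2$ by the optimal $\frac12+o(1)$.

Several ingredients of the proofs are known.
Like Paulin, we pass to a weighted configuration of vectors and vary the weights at a maximizer.
The use of $\sum_i \lambda_i^3 \ge 0$ follows \cite{RST} and \cite{Zhang}.
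The cubic polynomial in our Gram matrix argument is the one behind the Krein condition for strongly regular graphs, used as in the linear programming method of \cite{DGS}.
Versions of the Krein condition for more general graphs were given by Ihringer \cite{Ihringer}, and by Razborov \cite{Razborov}, whose extremal problem on triangle-free regular graphs is also tight for the pentagon, the Clebsch graph and the Higman--Sims graph.
The new step is to combine the two cubic conditions without any loss at the extremal graphs, and with no assumption of regularity or triangle-freeness.

All matrices below are real and symmetric.
We write $\langle A,B \rangle = \Trace(AB)$ and $\|A\|^2 = \langle A,A \rangle$, and $J$ is the all-ones matrix.
A matrix is nonnegative if its entries are.
For $t \in \R$ let $t_+ = \max(t,0)$ and $t_- = \max(-t,0)$, and let $H_-$ be the matrix with entries $(H_{i,j})_-$.
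We denote by $\theta_1(A) \ge \theta_2(A) \ge \dotsc$ the absolute values of the negative eigenvalues of $A$, followed by infinitely many zeros, and we put $\theta_j(G) = \theta_j(A_G)$.
The density of $G$ is $\rho = \frac{2m+n}{n^2}$, so $\rho = s_1$ if $G$ is regular.
For $g > 0$ let
\[
h = g(g+3), \quad b = g(g+2), \quad k(g) = g^3+3g^2+g, \quad \mu(g) = \frac{b^2}{h^2} = \left(\frac{g+2}{g+3}\right)^2.
\]
These are increasing functions of $g$, and $\mu(g) \to 1$ as $g \to \infty$.
For an integer $k \ge 1$ let $g_k > 0$ be defined by $k(g_k) = k$, and let $\mu_k = \mu(g_k)$.
By a Krein graph we mean a strongly regular graph with parameters $(h^2, k(g), 0, g(g+1))$ for some $g \ge g_2$.
Its eigenvalues are $k(g)$, $g$ and $-b$, and the multiplicity of $-b$ is $k(g)$.

The results depend on each other as follows (Theorem \ref{thmC} is proved separately):
\[\xymatrix@R=1.2pc{
\textrm{Prop.\ \ref{propH}} \ar@{=>}[r] \ar@{=>}[dr] & \textrm{Thm.\ \ref{thmA}} \ar@{=>}[r] & \textrm{Cor.\ \ref{corA}} \\
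\textrm{Lemma \ref{lem:max}} \ar@{=>}[r] \ar@{=>}[ur] & \textrm{Thm.\ \ref{thmB}} \ar@{=>}[r] & \textrm{Cor.\ \ref{corB}}
}\]

\section{Statement of the results}

Our main theorem holds for all nonnegative matrices.

\begin{theorem} \label{thmA}
Let $A$ be a nonnegative symmetric matrix, and let $k \ge 1$. Then
\begin{equation} \label{eq:main}
\theta_1(A)^2 + \dotsb + \theta_k(A)^2 \le \mu_k \|A\|^2.
\end{equation}
For $k \ge 2$, some $A \neq 0$ attains equality if and only if there is a Krein graph of degree $k$.
\end{theorem}

\begin{remark} \label{rem:graphs}
Equality holds for the following graphs. The last three are Krein graphs (see \cite{BvM}).
\[
\begin{array}{c|c|c|c|l}
k & g_k & \mu_k & h^2 & \textrm{graph} \\ \hline
1 & \sqrt2-1 & 1/2 & 2 & K_2 \\
2 & (\sqrt5-1)/2 & (3+\sqrt5)/10 & 5 & \textrm{pentagon} \\
5 & 1 & 9/16 & 16 & \textrm{Clebsch graph} \\
22 & 2 & 16/25 & 100 & \textrm{Higman--Sims graph}
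\end{array}
\]
In a Krein graph $c = g(g+1)$ and $k = g(c-1)+2c$ are integers, so either $k = 2$, or $g$ is rational and hence an integer.
There is no Krein graph with $g = 3$ \cite{GM}, and none is known with $g \ge 4$.

For large $k$ we use the collinearity graph $\Gamma_q$ of a generalized quadrangle of order $(q,q^2)$, which exists for every prime power $q$ (see \cite{BvM} or \cite{GS}).
It has $(q+1)(q^3+1)$ vertices and degree $q(q^2+1)$.
Its only negative eigenvalue is $-(q^2+1)$, with multiplicity $k_q := q^3-q^2+q$.
So for $\Gamma_q$ we have
\begin{equation} \label{eq:GQ}
\frac{k_q \theta_{k_q}^2}{2m} = \frac{q^2+1}{(q+1)^2}.
\end{equation}
\end{remark}

\begin{corollary} \label{corA}
Let $G$ be a graph with $n$ vertices, $m$ edges and density $\rho$.

(a) For $1 \le k \le n$ we have
\[
\lambda_{n-k+1} \ge -\frac{g_k+2}{g_k+3} \sqrt{\frac{2m}{k}}.
\]
Let $\nu_k$ be the supremum of $\frac{k \theta_k(G)^2}{2m}$ over all graphs with $m \ge 1$.
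Then $\nu_k = \mu_k$ for $k \in \{1,2,5,22\}$, and
\[
\nu_k = 1 - (2+o(1)) k^{-1/3} \quad \textrm{as } k \to \infty.
\]

(b) If $1 \le k < n$ and $s_{k+1} \ge 0$, then
\[
s_2^2 + \dotsb + s_{k+1}^2 \le \mu_k (1-\rho).
\]
For $k \in \{1,2,5,22\}$, equality holds for a family of graphs with $s_2 = \dotsb = s_{k+1}$, whose densities are dense in $[1-k/h^2, 1]$, where $h = g_k(g_k+3)$.
\end{corollary}

\begin{remark}
The extremal graphs in (b) are constructed in the proof.
Computing $s_1$ from their $2 \times 2$ quotient matrix shows that they satisfy
\[
(1-s_1) \left(s_1 + \frac{k}{b} s_{k+1}\right) = \frac{k}{\mu_k} s_{k+1}^2,
\]
where $b = g_k(g_k+2)$. For $k = 1$ this is Paulin's ellipse.
We do not prove that for larger $k$ these ellipses bound the set of all pairs $(s_1, s_{k+1})$; part (b) has $\rho$ in place of $s_1$.
\end{remark}

If we fix the size of the matrix and not the number of eigenvalues, then the same function $\mu$ appears.

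\begin{theorem} \label{thmB}
Let $n \ge 5$, and let $g > 0$ satisfy $g(g+3) = \sqrt{n}$.
Then every nonnegative symmetric $A \in \R^{n \times n}$ satisfies
\[
\sum_j \theta_j(A)^2 \le \mu(g) \|A\|^2.
\]
Some $A \neq 0$ attains equality if and only if there is a Krein graph with $n$ vertices.
\end{theorem}

\begin{corollary} \label{corB}
With $n$ and $g$ as in Theorem \ref{thmB}, we have $\cos \gamma_n \ge -\frac{g+2}{g+3}$, and every graph with $n$ vertices and at least one edge satisfies $\mathcal{E}^-/\mathcal{E}^+ \le \frac{(g+2)^2}{2g+5}$.
Both bounds are attained for $n \in \{5,16,100\}$, so
\[
\cos \gamma_5 = -\frac{5+\sqrt5}{10}, \quad \cos \gamma_{16} = -\frac34, \quad \cos \gamma_{100} = -\frac45.
\]
As $n \to \infty$, we have $\pi - \gamma_n \sim \sqrt2 \, n^{-1/8}$, and the maximum of $\mathcal{E}^-/\mathcal{E}^+$ is $(\frac12+o(1)) n^{1/4}$.
\end{corollary}

The graphs $\Gamma_q$ do not attain equality in \eqref{eq:main}, but they are exactly extremal once the edge density is prescribed.

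\begin{theorem} \label{thmC}
Let $q \ge 2$ be an integer, $k = q^3-q^2+q$ and $\delta = \frac{q(q^2+1)}{(q+1)(q^3+1)}$.
Let $A \in [0,1]^{n \times n}$ be symmetric, and let $a$ be the average of its entries. Then
\[
\frac{\theta_1(A) + \dotsb + \theta_k(A)}{kn} \le \frac{\delta}{q} \left(\frac{a}{\delta}\right)^{\frac{q}{2q+1}}.
\]
If $q$ is a prime power, then the maximum of $\theta_k(G)/n$ over the graphs with $2m \le \delta n^2$, and the maximum of $s_{k+1}$ over the graphs with $n > k$ and $\rho \ge 1-\delta$, are both equal to $\delta/q$.
\end{theorem}

Theorems \ref{thmA} and \ref{thmB} come from a statement about Gram matrices.
Call a positive semidefinite matrix $H \neq 0$ \emph{balanced with ratio} $\mu$ if
\[
\sum_j (H_{i,j})_-^2 = \mu \sum_j H_{i,j}^2 \quad \textrm{for every } i.
\]

\begin{lemma} \label{lem:max}
Fix $n, r \ge 1$. Let $\mu^*$ be the maximum of $\|H_-\|^2/\|H\|^2$ over the nonzero positive semidefinite $H \in \R^{n \times n}$ of rank at most $r$.
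Then $\mu^* < 1$, and every maximizer is balanced with ratio $\mu^*$.
Moreover $\sum_{j \le r} \theta_j(A)^2 \le \mu^* \|A\|^2$ for every nonnegative symmetric $A \in \R^{n \times n}$.
\end{lemma}

\begin{proposition} \label{propH}
Let $g \ge g_2$, and let $H$ be balanced with ratio $\mu(g)$. Then
\[
(\Trace H)^2 \ge k(g) \|H\|^2.
\]
If equality holds, then there is a Krein graph with this value of $g$.
\end{proposition}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:max}]
The maximum exists by compactness, and $\mu^* < 1$ because $H$ has a positive diagonal entry.
Let $H$ be a maximizer, and multiply its $i$-th row and $i$-th column by $t > 0$.
This preserves positive semidefiniteness and rank.
So $\|H_-\|^2 - \mu^* \|H\|^2$, as a function of $t$, has a maximum at $t = 1$.
Its derivative there is $4 \sum_j \big((H_{i,j})_-^2 - \mu^* H_{i,j}^2\big)$, hence $H$ is balanced.

Now let $A$ be nonnegative, and let $N = \sum_j \theta_j(A) v_j v_j^T$, where $j \le r$ runs over the indices with $\theta_j(A) > 0$, and the $v_j$ are orthonormal eigenvectors for the eigenvalues $-\theta_j(A)$. Then
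\[
\|N\|^2 = -\langle A, N \rangle \le \langle A, N_- \rangle \le \sqrt{\mu^*} \, \|A\| \|N\|,
\]
and $\|N\|^2 = \sum_{j \le r} \theta_j(A)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH} $\Rightarrow$ Theorem \ref{thmA}]
We use Lemma \ref{lem:max} with $r = k$, and show $\mu^* \le \mu_k$.
Let $H$ be a maximizer.
If $k = 1$, then $H = v v^T$, and $\|H_-\|^2 = 2 |v_+|^2 |v_-|^2 \le \frac12 |v|^4 = \mu_1 \|H\|^2$.

Let $k \ge 2$ and suppose that $\mu^* \ge \mu_k$.
Then $\mu^* = \mu(g)$ for some $g \ge g_k$.
Since $H$ is balanced and has rank at most $k$,
\[
k(g) \|H\|^2 \le (\Trace H)^2 \le k \|H\|^2.
\]
So $g = g_k$, and equality holds in Proposition \ref{propH}.
This proves \eqref{eq:main}, and shows that equality requires a Krein graph of degree $k$.
Conversely, for such a graph the two sides of \eqref{eq:main} are $k b^2$ and $\mu_k h^2 k$, which are equal.
\end{proof}

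\begin{proof}[Proof of Theorem \ref{thmA} $\Rightarrow$ Corollary \ref{corA}]
(a) As $\|A_G\|^2 = 2m$, we get the eigenvalue bound and $\nu_k \le \mu_k$.
The graphs of Remark \ref{rem:graphs} give equality for $k \in \{1,2,5,22\}$.
Since $g_k = k^{1/3} + O(1)$, we have $\mu_k = 1 - 2k^{-1/3} + O(k^{-2/3})$, so it remains to bound $\nu_k$ from below.

Let $C(k) = k/\nu_k$ be the infimum of $2m/\theta_k^2$ over the graphs with $\theta_k > 0$, and let $C(0) = 0$.
Replacing each vertex by $t$ independent copies multiplies $\theta_k$ by $t$ and $m$ by $t^2$.
So given two graphs, we can blow them up until the ratio of $\theta_k$ of the first and $\theta_l$ of the second is as close to $1$ as we like.
Their disjoint union shows $C(k+l) \le C(k) + C(l)$.
We have $C(1) = 2$, and \eqref{eq:GQ} gives
\[
C(k_q) \le k_q \left(1 + \frac{2q}{q^2+1}\right) \le k_q + 2q^2.
\]
For large $k$ let $q$ be the largest prime with $k_q \le k$.
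By the prime number theorem $q \sim k^{1/3}$ and $k - k_q = o(k)$.
So $\Delta(k) = C(k) - k$ satisfies
\[
\Delta(k) \le (2+o(1)) k^{2/3} + \Delta(k-k_q).
\]
By induction $\Delta(k) = O(k^{2/3})$, and substituting this back gives $\Delta(k) \le (2+o(1)) k^{2/3}$.

(b) Let $\overline{G}$ be the complement of $G$. It has $\frac12 (1-\rho) n^2$ edges.
Since $I + A_G = J - A_{\overline{G}}$ and $J$ has rank one, Weyl's inequality gives
\begin{equation} \label{eq:weyl}
n s_{i+1} \le \theta_i(\overline{G}) \quad (1 \le i < n).
\end{equation}
So the inequality follows from Theorem \ref{thmA}.
For sharpness, let $\overline{G}$ be a blow-up as above of a graph from the table, together with any number of isolated vertices.
It attains equality in \eqref{eq:main}, and the possible values of $1-\rho$ are dense in $[0, k/h^2]$.
Its negative eigenvalue $-\theta$ has multiplicity $k$, with eigenvectors orthogonal to the all-ones vector.
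These are eigenvectors of $I + A_G$ with eigenvalue $\theta$.
The largest eigenvalue of $I + A_G$ has a nonnegative eigenvector, which is not in their span.
So $n s_{k+1} \ge \theta$, and \eqref{eq:weyl} is an equality for $i \le k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propH} $\Rightarrow$ Theorem \ref{thmB}]
We use Lemma \ref{lem:max} with $r = n$.
The pentagon shows $\mu^* \ge \mu_2$.
In this proof we define $g \ge g_2$ by $\mu(g) = \mu^*$, and we put $k = k(g)$ and $d = \frac{1}{g+3}$, so $\frac{b}{h} = 1-d$ and $hd = g$.
It is enough to show that $n \le h^2$ implies that $n = h^2$ and that a Krein graph with $n$ vertices exists.
(Such a graph attains equality, as we saw in the proof of Theorem \ref{thmA}.)

Let $H$ be a maximizer with $\|H\|^2 = k$.
By Proposition \ref{propH}, $\Trace H = \xi k$ with $\xi \ge 1$.
Write $H_- = N' - N$, where $N'$ and $N$ are positive semidefinite and $N' N = 0$.
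Lemma \ref{lem:max} gives $\|N\|^2 \le \mu^* \|H_-\|^2$, so
\[
\mu^* \|H\|^2 = -\langle H_-, H \rangle \le \langle N, H \rangle \le \|N\| \|H\| \le \mu^* \|H\|^2.
\]
Thus $N = \mu^* H$.
The nonnegative matrix $\Phi = \frac{h}{b} H_-$ has $\Trace \Phi = 0$, $\|\Phi\|^2 = k$ and $\Trace \Phi^3 \ge 0$.
Let $\phi_1, \dotsc, \phi_n$ be its eigenvalues, and let $-\theta_j$ run over the negative ones.
The $\theta_j$ are the nonzero eigenvalues of $(1-d) H$, so
\[
\sum_j \theta_j = (1-d) \xi k, \qquad \sum_j \theta_j^2 = (1-d)^2 k,
\]
and there are at least $\xi^2 k$ of them.
With $\zeta = 1 + d(\xi-1)$ we get $\sum_j (\theta_j+d)^2 \ge k \zeta^2$.
Since $\sum_i (\phi_i-d)^2 = k + n d^2$ and $\zeta^2 \ge 1 + 2d(\xi-1)$, it follows that
\[
R := \sum_{\phi_i \ge 0} (\phi_i-d)^2 \le g^2 - d^2 (h^2-n) - 2dk(\xi-1).
\]
Assume $n \le h^2$. Then $R \le g^2$, so $\phi_i \le g+d$ for every $i$.
From $\sum_i \phi_i (\phi_i-d)^2 = \Trace \Phi^3 - 2dk \ge -2dk$ we obtain
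\[
\sum_j \theta_j (\theta_j+d)^2 \le 2dk + (g+d) R.
\]
On the other hand, by the Cauchy--Schwarz inequality the left hand side is at least
\[
\frac{\big(\sum_j \theta_j (\theta_j+d)\big)^2}{\sum_j \theta_j} = (1-d) k \frac{\zeta^2}{\xi} \ge (1-d) k \big(1 - (1-2d)(\xi-1)\big).
\]
We have $2dk + (g+d) g^2 = (1-d) k$ and $2d(g+d) - (1-d)(1-2d) = dg$.
So the last three displays give
\[
dgk (\xi-1) + (g+d) d^2 (h^2-n) \le 0.
\]
Hence $n = h^2$ and $\xi = 1$, and the equality case of Proposition \ref{propH} provides the Krein graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} $\Rightarrow$ Corollary \ref{corB}]
Let $A$ be nonnegative, and write $A = N' - N$ with $N'$, $N$ positive semidefinite and $N' N = 0$.
For positive semidefinite $H$ we have $-\langle A,H \rangle \le \|N\| \|H\|$, with equality for $H = N$.
So $\cos^2 \gamma_n$ is the maximum of $\sum_j \theta_j(A)^2 / \|A\|^2$ (as observed in \cite{GS}).
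For a graph this quotient is $\mathcal{E}^-/(\mathcal{E}^+ + \mathcal{E}^-)$.
This gives both bounds and their sharpness for $n \in \{5,16,100\}$.

Finally, $1 - \mu(g) = \frac{2g+5}{(g+3)^2} \sim 2n^{-1/4}$.
Take the largest prime $q$ such that $\Gamma_q$ has at most $n$ vertices, and add isolated vertices.
Then $q \sim n^{1/4}$, and by \eqref{eq:GQ} the quotient is $1 - (2+o(1)) n^{-1/4}$.
The asymptotic formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $H$ be the orthogonal projection onto the span of orthonormal eigenvectors for the eigenvalues $-\theta_j(A) < 0$ with $j \le k$.
Let $\E$ denote the average over uniform independent $i, j \in \{1, \dotsc, n\}$.
We can write $\frac{n}{k} H_{i,j} = r_i r_j u_i^T u_j$, with $r_i \ge 0$ and unit vectors $u_i \in \R^k$, such that $\frac1k I - \E \, r_i^2 u_i u_i^T$ is positive semidefinite.
Put $w = r_i r_j$ and $t = u_i^T u_j$.
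Then $\E w \le 1$, $\E w^2 \le 1$ and $\E w^2 t^2 \le \frac1k$.
Using $2w \le r_i^2 + r_j^2$ as in \cite{STW}, we also get $\E w t^2 \le \frac1k$.
By the Schur product theorem, $\E w^l t^{l'} \ge 0$ for all integers $l, l' \ge 0$.

Let $c = \frac{1}{2q^2}$ and $f = (1-t) (wt - c(w+1))^2 \ge 0$.
As a polynomial in $t$ and $w$, all terms of $f$ of odd degree in $t$ have negative coefficients.
The remaining terms are $(w^2 + 2cw(w+1)) t^2 + c^2 (w+1)^2$. Hence
\[
\E f \le \frac{1+4c}{k} + 4c^2 = \frac{(q+1)^3}{q^5} \delta.
\]
Let $x = q (wt)_-$ and $e = \frac{2q+1}{q+1}$.
If $x > 0$, then the weighted AM--GM inequality gives
\[
\frac{q^5}{(q+1)^3} f = \frac{q + x/w}{q+1} \left(\frac{2qx+w+1}{2q+2}\right)^2 \ge \left(\frac{x}{w}\right)^{\frac{1}{q+1}} x^{\frac{2q}{q+1}} w^{\frac{1}{q+1}} = x^e.
\]
So $\E x^e \le \delta$. By H\"older's inequality and $0 \le A_{i,j} \le 1$,
\[
\frac{\theta_1(A) + \dotsb + \theta_k(A)}{kn} = -\E \, A_{i,j} w t \le \frac1q \E \, A_{i,j} x \le \frac1q a^{1-1/e} \delta^{1/e},
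\]
which is the claimed bound.
Together with \eqref{eq:weyl}, it shows that both maxima are at most $\delta/q$.
The graph $\Gamma_q$ has $2m = \delta n^2$ and $\theta_k/n = \delta/q$.
Its complement has $\rho = 1-\delta$ and $s_{k+1} = \delta/q$, by the argument after \eqref{eq:weyl}.
\end{proof}

\section{Proof of Proposition \ref{propH}}

Write $k = k(g)$, and let
\[
d = \frac{1}{g+3}, \qquad M = gh, \qquad \omega = 1 + \frac1h.
\]
Since $g \ge g_2$, we have $h > 2$, $\omega < \frac32$ and $b > 1$. We will use the identities
\[
h = b+g, \quad hd = g, \quad \frac{b}{h} = 1-d, \quad k = M+g = \omega M = h(g+d), \quad b^3 - k^2 = g^2 (b-1).
\]
We delete the zero rows and columns of $H$, and scale it so that $\|H\|^2 = k$.
Let $\tau = \Trace H$.
We assume $\tau \le k$, and we have to prove that $\tau = k$ and that the Krein graph exists.

The plan is the following.
We introduce a number $X$, which measures how far a weighted average of the entries of $H_-$ falls below its value for a Krein graph.
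The entrywise cube of $H$ is positive semidefinite, and this shows that $X$ is nonnegative and controls the deviation of $H$ from the Gram matrix of a Krein graph.
The matrix cube of $H_-$ has nonnegative trace, and this bounds $X$ from above in terms of the same deviation.
The two bounds are compatible only if the deviation is zero.

Let $x, y$ be independent random indices, each with distribution $p_i = H_{i,i}/\tau > 0$.
A kernel is a symmetric real function $U(x,y)$.
Products and powers of kernels are always taken pointwise.
To a kernel $U$ we attach the row average $[U]$ and the matrix $\wh{U}$, given by
\[
[U](i) = \sum_j p_j U(i,j), \qquad \wh{U}_{i,j} = \sqrt{p_i p_j} \, U(i,j).
\]
So $\E [U] = \E U$ and $\|\wh{U}\|^2 = \E U^2$. An expression like $\E [U]^2$ means $\E([U]^2)$.

\begin{lemma} \label{lem:trace}
(a) If $D = P + E$ are kernels and $P \ge 0$ pointwise, then
\[
\Trace \wh{D}^3 \le \E \big( [P] \cdot [D^2 + DE + E^2] \big) + \Trace \wh{E}^3.
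\]

(b) If $\wh{T}$ is positive semidefinite and $T(i,i) = \tau$ for every $i$, then every kernel $V$ satisfies $\Trace(\wh{T} \wh{V}^2) \ge \frac{1}{\tau} \E [TV]^2$.
\end{lemma}
\begin{proof}
(a) The matrix $Q = (\wh{D} + \frac12 \wh{E})^2 + \frac34 \wh{E}^2$ is positive semidefinite, and
\[
\Trace \wh{D}^3 - \Trace \wh{E}^3 = \Trace((\wh{D} - \wh{E}) Q) = \Trace(\wh{P} Q).
\]
For every function $f$ we have $\E P(x,y) f(x) f(y) \le \E [P] f^2$, because $P \ge 0$.
So $\diag([P]) - \wh{P}$ is positive semidefinite, and $\Trace(\wh{P} Q) \le \sum_i [P](i) Q_{i,i}$.
Finally $Q_{i,i} = p_i [D^2+DE+E^2](i)$.

(b) Write $T(i,j) = z_i^T z_j$ with $|z_i|^2 = \tau$, and let $Z_i = \sum_j p_j V(i,j) z_j$.
Then $[TV](i) = z_i^T Z_i$ and $\Trace(\wh{T} \wh{V}^2) = \sum_i p_i |Z_i|^2$, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Let $T$ be the kernel with $\wh{T} = H$.
Then $T(i,i) = \tau$, $|T| \le \tau \le k$ and $\E T^2 = k$.
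As $H$ is balanced, $[T_-^2] = \frac{b^2}{h^2} [T^2]$. Define
\[
\Phi = \frac{h}{b} T_-, \qquad D = \Phi + T - g.
\]
So $\Phi \ge 0$ and $\E \Phi^2 = k$, and
\[
D = T - g \ \textrm{ if } T \ge 0, \qquad D = \frac{g}{b} (T_- - b) \ \textrm{ if } T \le 0.
\]
(For a Krein graph, $T$ equals $k$ on the diagonal, $-b$ on the edges and $g$ elsewhere, so $D$ equals $M$ on the diagonal and vanishes off it.)
In both cases $-g \le D \le M$. If $T \ge 0$, then $1 - D/M = \omega (1 - T/k)$. Therefore we always have
\begin{equation} \label{eq:DM}
0 \le 1 - \frac{D}{M} \le \omega \left(1 - \frac{T_+}{k}\right) \le \omega.
\end{equation}

We describe the rows of $D$ by the functions $\alpha$, $\beta$, $z$ defined by
\[
[D] = d + \alpha, \qquad [D^2] = g^2 + M \beta, \qquad z = h \beta + 2 \alpha,
\]
and we put $X = -\E \alpha$.
Since $(D+g)^2 = T^2 - (1 - \frac{g^2}{b^2}) T_-^2$ and $b^2 - g^2 = h(h-2g)$, the balance condition gives $[(D+g)^2] = 2d [T^2]$.
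The left hand side is $2g(g+d) + gz = 2dk + gz$. So
\begin{equation} \label{eq:rows}
[T^2] = k + \frac{h}{2} z, \qquad \E z = 0, \qquad \E \beta = \frac{2X}{h}.
\end{equation}

\medskip
\emph{The entrywise cube.}
Define the nonnegative kernels
\[
\sigma = \left(1 - \frac{T_+}{k}\right) D^2, \qquad \eta = \frac{b^3}{h^3 k} \Phi (\Phi-h)^2.
\]
We have the pointwise identity
\begin{equation} \label{eq:cubic}
\left(1 - \frac{T}{k}\right) (T-g)^2 = \sigma + \eta + \frac{g}{\omega} \Phi + \left(1 + \frac{2g}{k}\right) \Phi^2.
\end{equation}
For $T \ge 0$ this is clear.
For $T \le 0$ both sides are cubic polynomials in $T_-$ with leading coefficient $\frac1k$ and constant term $g^2$.
At $T_- = b$ both have value $h^3 (g+1)/k$ and derivative $h^2 (2g+3)/k$, so they coincide.

Let $m_1 = \E T$ and $m_3 = \E T^3$.
Both are nonnegative by the Schur product theorem, and $\E \Phi = \frac{k}{h} - X - m_1$.
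The expectation of the left hand side of \eqref{eq:cubic} is $k + 2g + g^2 - (2g + \frac{g^2}{k}) m_1 - \frac{m_3}{k}$.
That of the right hand side is $\E \sigma + \E \eta + g^2 - \frac{g}{\omega} (X + m_1) + k + 2g$.
With $S = \omega \E \sigma$ we get
\begin{equation} \label{eq:first}
S + \omega \E \eta + g m_1 \le gX.
\end{equation}
In particular $X \ge 0$, so $\E \Phi \le \frac{k}{h}$ and $\E \Phi (\Phi-h) = h(X+m_1) \ge hX$.
By the Cauchy--Schwarz inequality, $\E \Phi (\Phi-h)^2 \ge h^3 X^2/k$.
Hence $\E \eta \ge \frac{b^3}{k^2} X^2 \ge X^2$, and
\begin{equation} \label{eq:krein}
S + \omega X^2 \le gX, \qquad \textrm{and so} \qquad S \le \frac{g^2}{4}.
\end{equation}

\medskip
\emph{An upper bound for $\Trace \wh{D}^3$.}
We apply Lemma \ref{lem:trace}(a) with $P = D_+^3/M^2$ and $E = D - P$.
Let $W = D^2 - D_+^3/M \ge 0$.
By \eqref{eq:DM}, $W \le D^2 (1 - D/M) \le \omega \sigma$, so $\E W \le S$. We claim that
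\[
DE + E^2 \le 3W, \qquad E^2 \le \frac54 W.
\]
If $D \le 0$, then $DE = E^2 = W$.
If $D = tM$ with $0 < t \le 1$, then $DE = (1+t) W$ and $E^2 = (1+t-t^2-t^3) W$, and the claim follows from $2t - t^2 \le 1$ and $t - t^2 \le \frac14$.
Using \eqref{eq:krein} we obtain
\[
\Trace \wh{E}^3 \le (\E E^2)^{3/2} \le \left(\frac54 S\right)^{3/2} \le \frac{5\sqrt5}{16} gS \le \frac34 gS.
\]
Next, $M [P] = [D^2] - [W] \ge 0$, so
\begin{align*}
M [P] \cdot [D^2+DE+E^2] &\le (g^2 + M\beta - [W]) (g^2 + M\beta + 3[W]) \\
&= g^4 + 2g^2 (M\beta + [W]) + M^2 \beta^2 + 2M\beta [W] - 3[W]^2 \\
&\le g^4 + 2g^2 (M\beta + [W]) + \frac43 M^2 \beta^2.
\end{align*}
Since $g^2 = dM$ and $M \E \beta = 2gX$, the lemma gives
\begin{equation} \label{eq:D3}
\Trace \wh{D}^3 \le g^2 d + 4gdX + \left(2d + \frac34 g\right) S + \frac43 gh \, \E \beta^2.
\end{equation}

\medskip
\emph{The matrix cube.}
Let $U = \Phi + T = D + g$. Expanding the cubes, we get
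\begin{align*}
\Trace \wh{U}^3 &= \Trace \wh{D}^3 + 3g \, \E [D]^2 + 3g^2 \, \E D + g^3, \\
\Trace \wh{\Phi}^3 &= \Trace \wh{U}^3 - 3 \Trace \Big(\wh{T} \big(\wh{U} - \tfrac12 \wh{T}\big)^2\Big) - \frac14 \Trace \wh{T}^3.
\end{align*}
By the balance condition, $[TU] = [T^2] - \frac{h}{b} [T_-^2] = d [T^2]$.
We apply Lemma \ref{lem:trace}(b) with $V = U - \frac12 T$ and with $V = T$.
As $3(d - \frac12)^2 + \frac14 = d^2 (h+3)$, this together with \eqref{eq:rows} and $\tau \le k$ gives
\begin{align*}
\Trace \wh{U}^3 - \Trace \wh{\Phi}^3 &\ge \frac{d^2 (h+3)}{\tau} \left(k^2 + \frac{h^2}{4} \E z^2\right) \\
&\ge d^2 (h+3) k + \Lambda + \frac{g(h+3)}{4(h+1)} \E z^2,
\end{align*}
where $\Lambda = d^2 (h+3) k (\frac{k}{\tau} - 1) \ge 0$.
Now substitute \eqref{eq:D3} and $[D] = d + \alpha$.
The constant terms cancel, since
\[
g^2 d + 3gd^2 + 3g^2 d + g^3 = gd^2 (h^2+4h+3) = d^2 (h+3) k.
\]
What remains is
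\begin{equation} \label{eq:second}
\begin{split}
\Trace \wh{\Phi}^3 + \Lambda \le {} & -(3g+2d) gX + \left(2d + \frac34 g\right) S \\
& + g \, \E \left(\frac43 h \beta^2 + 3 \alpha^2 - \frac{h+3}{4(h+1)} z^2\right).
\end{split}
\end{equation}

The expression in the last bracket equals $3(\alpha-\beta)^2 - \Psi$, where
\[
\Psi = \left(\frac53 h + 3\right) \beta^2 - 3 \beta z + \frac{h+3}{4(h+1)} z^2.
\]
This quadratic form in $\beta$ and $z$ is positive definite, because $(5h+9)(h+3) > 27(h+1)$ for $h > \frac35$.
To estimate $\alpha - \beta$, note that $\alpha - \beta = [L]$ for the kernel $L = D(1 - D/M)$.
By \eqref{eq:DM} we have $\E L^2 \le \omega S$, and by \eqref{eq:rows} we have $\E L = -(1 + \frac2h) X$.
Since $L$ is symmetric,
\[
0 \le \E \big(L(x,y) - [L](x) - [L](y) + \E L\big)^2 = \E L^2 - 2 \E [L]^2 + (\E L)^2.
\]
Therefore $3 \E (\alpha-\beta)^2 \le \frac32 \omega S + \frac32 (1 + \frac2h)^2 X^2$.
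We put this into \eqref{eq:second}, and use $gX \ge S + \omega X^2$ from \eqref{eq:krein} and $2d = \frac{2g}{h}$. The result is
\begin{equation} \label{eq:final}
\Trace \wh{\Phi}^3 + \Lambda + g \, \E \Psi + g \left(\frac94 - \frac32 \omega\right) S + g \left(\frac32 - \frac1h - \frac{4}{h^2}\right) X^2 \le 0.
\end{equation}
Here $\Trace \wh{\Phi}^3 \ge 0$, as $\Phi \ge 0$.
The coefficients of $S$ and $X^2$ are positive, as $h > 2$.
So all five terms vanish. In particular $\Lambda = 0$, that is, $\tau = k$.

\medskip
\emph{The Krein graph.}
We also get $S = X = 0$ and $\beta = z = \alpha = 0$, and $m_1 = 0$ by \eqref{eq:first}.
From $\sigma = 0$ we see that $T$ only takes the values $k$, $g$ and $-b$.
Since $T$ is a Gram kernel with diagonal $k$, the condition $T(i,j) = k$ says that the $i$-th and $j$-th vectors are equal, so it is an equivalence relation.
The kernel $D$ equals $M$ within the classes and $0$ between them.
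So $[D] = d$ means that every class has probability $d/M = h^{-2}$, and there are exactly $h^2$ classes.

Join two classes if $T = -b$ between them, and let $B$ be the adjacency matrix of the resulting graph.
The graph is triangle-free, because $\Trace \wh{\Phi}^3 = 0$.
On the classes, $T$ is given by the matrix
\[
T_0 = gJ + MI - hB.
\]
As $T_0$ is positive semidefinite and $m_1 = 0$, its row sums are zero.
So the graph is regular of degree $(gh^2+M)/h = k$.
Since \eqref{eq:final} is an equality, so is the application of Lemma \ref{lem:trace}(b) with $V = T$.
Hence $\Trace H^3 = k = \Trace H^2 = \Trace H$, so $\Trace(H(H-I)^2) = 0$ and $H$ is a projection.
Thus the eigenvalues of $T_0$ are $0$ and $h^2$.
It follows that on the orthogonal complement of the all-ones vector, $B$ has only the eigenvalues $M/h = g$ and $g - h = -b$.
So the graph is strongly regular, and two non-adjacent vertices have $k - gb = g(g+1)$ common neighbours.
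It is a Krein graph, and the proof is complete. \qed

\end{document}
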